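\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Kinematic dynamo in two-dimensional chaotic flow: the height of the maximum and the law of decay.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A three-component magnetic field is considered in a smooth two-dimensional Kraichnan-Kazantsev flow with a finite correlation length $R$. For a general isotropic velocity correlator we prove an asymptotic formula, with explicit coefficients and a uniform remainder, which covers both the maximum of the magnetic energy and its decay. The maximal amplification is proportional to $(R/r_d)^2\ln\ln(R/r_d)/\sqrt{\ln(R/r_d)}$, where $r_d$ is the resistive scale. The energy then decays as $1/t$. These laws replace the earlier estimates $(R/r_d)^2$ and $1/t^2$. Both amplitudes are fixed by one conserved integral, which is positive whenever the in-plane field is not solenoidal.
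\end{abstract}

\maketitle

\section{Introduction}

A planar flow of a conducting fluid cannot sustain a magnetic field \cite{Z57,ZR}, but it can amplify a weak field enormously before the decay sets in. One would like to know how large the field becomes and how long it survives. In the kinematic regime both are determined by the induction equation
\begin{equation}
\partial_t{\bm B}+({\bm v}\cdot\nabla){\bm B}=({\bm B}\cdot\nabla){\bm v}+\kappa\nabla^2{\bm B}.
\label{ind}
\end{equation}
The incompressible velocity ${\bm v}$ lies in the plane $(r_1,r_2)$ and is independent of $r_3$, while ${\bm B}$ is fully three-dimensional. The flow has a correlation length $R$ and a stretching rate $\lambda$. The other lengths are the resistive scale $r_d=\sqrt{2\kappa/\lambda}$ and the correlation length $L$ of the seed field.

While the velocity may be treated as linear, the growth is described by the local theory \cite{CFKV}; for strictly two-dimensional fields see \cite{SBK}. The effect of a finite $R$ on a three-dimensional seed was studied by Kolokolov \cite{K16,K17} in the Kraichnan-Kazantsev model \cite{KN,Kaz}. Matching asymptotics up to numerical factors, he concluded in \cite{K16} that the energy grows by a factor $\sim(R/r_d)^2$ and then falls as $t^{-2}$. He also found the time at which the growth ends, a Gaussian envelope for the approach to it, and the spatial form of the correlation tensor at $r\ll R$. (All comparisons below are with the preprint \cite{K16}; the later text \cite{K17} was not available to us.) The radial equations for a general velocity correlator were obtained by Seshasayanan and Alexakis \cite{SA}, who studied growing modes in the presence of a third velocity component. The total energy of a single magnetic blob follows the same law as the energy density of a homogeneous field \cite{IKSZ}.

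A heuristic argument suggests that the estimates of \cite{K16} need revision. The in-plane field ${\bm B}_\perp$ is not solenoidal, so the flow can generate a nonzero spectral density at zero in-plane wave vector. Under eddy diffusion the energy of such a large-scale field decays as $1/t$. By Zeldovich's relation \cite{Z57} it maintains a small-scale energy $(R/r_d)^2$ times larger. This response is delayed by the passage from $L$ up to $R$ and from $R$ down to $r_d$. The logarithmic length of the passage is $\Lambda\approx\ln(R^2/Lr_d)$, and the delay has mean $\Lambda/2\lambda$ and spread $\sqrt\Lambda/2\lambda$. A nonintegrable tail $1/t$ averaged over such a spread has height $\sim\ln\Lambda/\sqrt\Lambda$.

We prove that this picture is correct and compute its coefficients. For $E=\langle{\bm B}_\perp^2\rangle$ the leading terms are
\begin{equation}
\max_tE\simeq I\,\frac{R^2}{r_d^2}\,\frac{\ln\Lambda}{\sqrt{8\pi\Lambda}},\qquad
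E(t)\simeq\Big(1+\frac{R^2}{r_d^2}\Big)\frac{I}{2\lambda t-\Lambda}\quad(\lambda t\ge\Lambda).
\label{intro}
\end{equation}
Here $I$ is an explicit integral of the seed correlator. It tends to $\langle{\bm B}^2(0)\rangle/6$ for an isotropic three-dimensional seed with $r_d\ll L\ll R$. Both laws follow from one formula, Eq.~(\ref{main}), whose remainder is uniform in $t$, $r_d$ and $L$. As in \cite{K16}, they are written without the slow molecular diffusion along $r_3$, which is restored at the end of Sec.~II.

\section{The two-dimensional Kraichnan-Kazantsev model at finite $R$.}

\emph{The model.} The velocity is Gaussian, homogeneous and isotropic in the plane, with zero mean and
$\langle v_\mu({\bm r},t)v_\nu(0,t')\rangle=\delta(t-t'){\cal C}_{\mu\nu}({\bm r})$.
We write the longitudinal part of ${\cal C}_{\mu\nu}$ as $\lambda R^2[1-d(r/R)]$ and choose units in which $\lambda=R=1$. The correlator is arbitrary, except that it is smooth and
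\begin{equation}
d(r)=r^2+O(r^4)\quad(r\to0),\qquad |1-d|+r|d'|=O(r^{-2})\quad(r\to\infty).
\label{dcond}
\end{equation}
By incompressibility,
\begin{equation}
1-d(r)=\int\frac{2J_1(kr)}{kr}\,d\mu_v(k)
\label{vspec}
\end{equation}
with a probability measure $\mu_v$ on $k>0$. In particular $d(r)>0$ for $r>0$. We set $\epsilon=r_d/R$ and $\ell=L/R$, assume $0<\epsilon\le\ell\le1$, and introduce
\begin{equation}
a(r)=\epsilon^2+d(r),\quad a_\infty=1+\epsilon^2,\quad V(r)=2a+3ra',\quad
b_r=\max(r,\epsilon),\quad \rho_r=\min(b_r,1).
\end{equation}
Then, with positive constants independent of $\epsilon$,
\begin{equation}
c\rho_r^2\le a\le C\rho_r^2,\qquad |V|\le C\rho_r^2,\qquad |V-2a_\infty|\le Cr^{-2}\quad(r\ge1).
\label{abound}
\end{equation}

The seed is smooth, statistically homogeneous and independent of ${\bm v}$. The in-plane tensor $F_{\alpha\beta}=\langle B_\alpha(0,t)B_\beta({\bm r},t)\rangle$ obeys the closed equation \cite{K16}
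\begin{equation}
\partial_tF_{\alpha\beta}=D_{\mu\nu}\partial_\mu\partial_\nu F_{\alpha\beta}
-\partial_\mu D_{\nu\beta}\,\partial_\nu F_{\alpha\mu}
-\partial_\mu D_{\nu\alpha}\,\partial_\nu F_{\mu\beta}
+F_{\mu\nu}\partial_\mu\partial_\nu D_{\alpha\beta}.
\label{tensor}
\end{equation}
All indices take the values $1,2$. The tensor $D_{\mu\nu}={\cal C}_{\mu\nu}(0)-{\cal C}_{\mu\nu}({\bm r})+2\kappa\delta_{\mu\nu}$ has longitudinal part $a$ and transverse part $(ra)'$. Averaging over rotations and reflections of the plane commutes with (\ref{tensor}) and does not change the energy. We therefore take
\[
F_{\alpha\beta}=F_Ln_\alpha n_\beta+F_N(\delta_{\alpha\beta}-n_\alpha n_\beta),\qquad {\bm n}={\bm r}/r .
\]

The convenient unknowns are $M=aF_L$ and the function $u$ defined by $\partial_\alpha F_{\alpha\beta}=-r_\beta u$. In these terms
\begin{equation}
F_N=(rF_L)'+r^2u,\qquad E(t)=2M(0,t)/\epsilon^2 .
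\label{FN}
\end{equation}
The divergence $\nabla\cdot{\bm B}_\perp=-\partial_3B_3$ is a passive scalar. Its correlator $Q=(r^2u)'/r$ obeys $\partial_tQ=(raQ')'/r$, and one integration gives an equation for $u$.

For $M$ we take the longitudinal component of (\ref{tensor}). With ${\cal Y}=F_L-F_N=-rF_L'-r^2u$ it reads
\[
\partial_tF_L=\Big[aF_L''+(ra)'\Big(\frac{F_L'}{r}-\frac{2{\cal Y}}{r^2}\Big)\Big]
-2a'\Big(F_L'-\frac{\cal Y}{r}\Big)+\Big[a''F_L+\frac{3a'}{r}F_N\Big]
=M''+\frac3rM'+Vu .
\]
Thus
\begin{equation}
\partial_tu=\hat{\cal L}u,\qquad \partial_tM=\hat{\cal L}M+aVu,\qquad
\hat{\cal L}=a(r)\Big(\partial_r^2+\frac3r\partial_r\Big).
\label{system}
\end{equation}
This system is equivalent to Eqs.~(2.14), (2.15) of \cite{SA} without vertical velocity and vertical diffusion. In the form (\ref{system}) both equations contain the same operator, namely $a$ times the radial Laplacian in four dimensions.

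We assume that the initial data $F_0=F_L(r,0)$ and $u_0=u(r,0)$ satisfy, for some $0<\xi\le1$,
\begin{equation}
|F_0|\le f_0(1+r/\ell)^{-2-2\xi},\qquad |u_0|\le f_0\ell^{-2}(1+r/\ell)^{-4-2\xi}.
\label{seed}
\end{equation}
Fix exponents $0<\zeta<\zeta_1<\xi$. From now on $c$, $C$ and the constants in $O(\cdot)$ depend only on the function $d$ and on $\xi,\zeta,\zeta_1$. By (\ref{abound}) and (\ref{seed}),
\begin{equation}
|u_0|\,\frac{r^3dr}{a}\le Cf_0\,\frac{X\,dX}{(1+X)^{2+2\xi}},\qquad X=r/\ell .
\label{measure}
\end{equation}

\emph{The conserved integral.} The first of Eqs.~(\ref{system}) conserves
\begin{equation}
I=\int_0^\infty u_0(r)\,\frac{r^3dr}{a(r)},\qquad |I|\le Cf_0 .
\label{I}
\end{equation}
This is an analogue of the Loitsyansky-type integrals in the theory of scalar decay; see \cite{EX}, and \cite{SHC} for scalar decay at finite $R$. We claim that $I>0$ unless $\nabla\cdot{\bm B}_\perp\equiv0$.

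Since $Q$ is a correlator, $Q(r,0)=\int J_0(kr)\,d\mu(k)$ with $\mu\ge0$. Hence $u_0=\int(kr)^{-1}J_1(kr)\,d\mu(k)$. The function $2J_1(kr)/kr$ is the angular average of a plane wave in $\mathbb R^4$. So $u_0$, which is integrable on $\mathbb R^4$, has a continuous nonnegative Fourier transform $\tilde u$ there. For the same reason (\ref{vspec}) is the characteristic function of an isotropic random vector ${\bm k}\neq0$ in $\mathbb R^4$. Expanding $1/a$ in powers of $1-d$ we get
\begin{equation}
2\pi^2I=\sum_{m=0}^\infty a_\infty^{-m-1}\,\big\langle\tilde u({\bm k}_1+\dots+{\bm k}_m)\big\rangle ,
\label{series}
\end{equation}
where the ${\bm k}_i$ are independent copies of ${\bm k}$. All terms are nonnegative. An isotropic random walk reaches any ball with positive probability, so some term is positive if $\tilde u\not\equiv0$. This proves the claim. It also shows that, for a fixed seed, $I$ increases to a finite positive limit as $\epsilon\to0$.

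\emph{The Green function.} By the maximum principle $u$ is bounded and $M$ grows at most linearly in $t$. Their Laplace transforms $u_p$, $M_p$ are therefore given for ${\rm Re}\,p>0$ by
\begin{gather}
u_p(r)=\int_0^\infty G(r,r')u_0(r')\frac{r'^3dr'}{a(r')},\nonumber\\
M_p(r)=\int_0^\infty G(r,y)F_0(y)y^3dy+\int_0^\infty H(r,r')u_0(r')\frac{r'^3dr'}{a(r')},\label{Mp}\\
H(r,r')=\int_0^\infty G(r,y)G(r',y)V(y)y^3dy .\label{H}
\end{gather}
Here $G$ is the kernel of $(p-\hat{\cal L})^{-1}$ with respect to $y^3dy/a$. Let $\varphi$ be the decaying solution of
\begin{equation}
(\varphi'/r)'=p\varphi/(ar).
\label{phi}
\end{equation}
Then $g=\varphi/r^2$ and $f=g\int_0^rs\varphi^{-2}ds$ are annihilated by $p-\hat{\cal L}$. The function $f$ is regular at the origin, and $r^3(f'g-fg')=1$. Hence
\begin{equation}
G(r,y)=\frac{\varphi(r)\varphi(y)}{r^2y^2}\int_0^{r_<}\frac{s\,ds}{\varphi(s)^2},\qquad
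r_<=\min(r,y),\quad r_>=\max(r,y).
\label{G}
\end{equation}
We need $\varphi$ accurately for $|p|\le\delta$, where $\delta$ is a sufficiently small constant, and only roughly for $|p|\ge\delta$.

Let $|\arg p|\le2\pi/3$. For $a=a_\infty$ the solution of (\ref{phi}) is ${\cal K}_r=z_rK_1(z_r)$, where $z_r=r\sqrt{p/a_\infty}$. Its modulus is comparable to $(1+|z_r|)^{1/2}e^{-{\rm Re}\,z_r}$. Also, ${\cal K}_r-1$ and $r\partial_r{\cal K}_r$ are $O(|z_r|^{2\zeta_1})$. Substituting $\varphi={\cal K}_r\chi$ gives
\begin{equation}
\chi(r)=1+p\int_r^\infty\Big(\frac1{a(s)}-\frac1{a_\infty}\Big)
\bigg[\frac{{\cal K}_s^2}{s}\int_r^s\frac{y\,dy}{{\cal K}_y^2}\bigg]\chi(s)\,ds .
\label{volt}
\end{equation}
The square bracket is bounded by $C\min(s,|p|^{-1/2})$. For any $p$ in the sector the iterations converge at large $r$, and they define an exponentially decaying $\varphi$ analytic in $p$. For $|p|\le\delta$ the integral operator has norm $O(|p\ln p|)$ on the whole range $r\ge1$. So $\chi-1$ on this range and $\chi'(1)$ are $O(|p|^{\zeta_1})$.

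For $|p|\le\delta$ and $r\le1$ we use $w=-r\varphi'/\varphi$, which obeys
\[
-rw'=p\,r^2/a-2w-w^2,\qquad w(1)=O(|p|^{\zeta_1}).
\]
While $|w|\le1$ we have $-r|w|'\le C|p|-|w|$. Hence $w=O(|p|^{\zeta_1})$ on all of $(0,1]$. Put
\begin{equation}
\sigma=\sqrt{1+p}-1,\qquad \sigma^2+2\sigma=p,
\end{equation}
and let $h(r)$ equal $1$ for $r>\epsilon$ and $0$ for $r<\epsilon$. On each of these two intervals
\[
-r\,|w-\sigma h|'\le|p|\,|r^2/a-h|-|w-\sigma h| .
\]
The quantity $|r^2/a-h|$ is at most $C(r^2+\epsilon^2/r^2)$ for $r>\epsilon$ and at most $r^2/\epsilon^2$ for $r<\epsilon$. Integration gives $\int_0^1|w-\sigma h|\,dr/r=O(|p|^{\zeta_1})$. Therefore, uniformly in $r>0$,
\begin{equation}
\varphi(r)=\rho_r^{-\sigma}{\cal K}_r\,[1+O(|p|^{\zeta_1})].
\label{phias}
\end{equation}

Insert this in (\ref{G}). Since $s/r\le\rho_s/\rho_r\le1$ for $s\le r$, we have $\int_0^rs\rho_s^{2\sigma}ds=\frac12r^2\rho_r^{2\sigma}[1+O(p)]$. The powers of $\rho$ combine into $(\rho_{r_<}/\rho_{r_>})^\sigma$. For either order of $r$ and $y$, the ratio $\rho_{r_<}/\rho_{r_>}$ equals $\rho_r$ times a number between $\rho_y$ and $1/\rho_y$. It follows that
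\begin{align}
&G(r,y)=\frac{\rho_r^\sigma\,{\cal K}_{r_>}}{2r_>^2}
\Big[1+O\big(|p|^{\zeta_1}(1+r_<)^{2\zeta_1}\rho_y^{-1/2}\big)\Big]
&&\text{if }r_<\le|p|^{-1/2},\label{Gas}\\
&|G(r,y)|\le C|\rho_r^\sigma|\,\rho_y^{-1/2}r_>^{-2}&&\text{for all }r,y.\label{Gb}
\end{align}

\emph{The singularity at $p=0$.} Let $r\le1$ from here on. We show that
\begin{equation}
H(r,r')=(\rho_r\rho_{r'})^\sigma\Big[-\frac{a_\infty}4\ln p+j(r,r')+O\big(|p|^\zeta\,\Omega\big)\Big],
\label{Has}
\end{equation}
where $\Omega=X^{2\zeta_1}+X^{-1/2}$, $X=r'/\ell$, and
\begin{equation}
j(r,r')=\frac14\lim_{Y\to\infty}\bigg\{\int_0^Y\frac{V(y)\,y^3dy}{\max(y,r)^2\max(y,r')^2}
-a_\infty\Big(\ln\frac{Y^2}{4a_\infty}+2\gamma+1\Big)\bigg\}.
\label{j}
\end{equation}
Here $\gamma$ is Euler's constant.

Suppose first that $r'\le|p|^{-1/2}$, and split the integral (\ref{H}) at $Y=\max(1,r')$. For $y<Y$, Eq.~(\ref{Gas}) gives $\frac14(\rho_r\rho_{r'})^\sigma$ times the integrand of (\ref{j}), with relative error $O\big((|p|Y^2)^{\zeta_1}/\rho_y\big)$. This error integrates to an admissible one, because
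\begin{equation}
\int_0^Y\frac{|V|}{\rho_y}\,\frac{y\,dy}{\max(y,r')^2}\le C\big(1+\ln_+(\epsilon/r')\big)\le C(1+|\ln X|).
\label{aux}
\end{equation}
The same estimate and (\ref{abound}) give $|j|\le C(1+|\ln X|)$.

For $y>Y$ the integrand of (\ref{H}) is $(\rho_r\rho_{r'})^\sigma V{\cal K}_y^2/4y$, with relative error $O\big((|p|Y^2)^{\zeta_1}\big)$. Integration multiplies this error by at most $C|\ln p|$, which is admissible since $\zeta<\zeta_1$. Write $V=2a_\infty+(V-2a_\infty)$. In the second term ${\cal K}_y$ may be replaced by $1$, with error $O(|p|^{\zeta_1})$. In the first we use
\[
\int_Y^\infty{\cal K}_y^2\frac{dy}{y}=\frac{z_Y^2}2\big[K_0K_2-K_1^2\big](z_Y)
=-\ln\frac{z_Y}2-\gamma-\frac12+O(|z_Y|^{2\zeta_1}).
\]
The two parts add up to (\ref{Has}).

Suppose now that $r'>|p|^{-1/2}$, so that $\rho_{r'}=1$. Use (\ref{Gas}) for $G(r,y)$ and (\ref{Gb}) for $G(r',y)$. This gives
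$|H|\le C|\rho_r^\sigma|\,r'^{-2}\int_0^\infty|{\cal K}_y|\,y\,dy\le C|\rho_r^\sigma|$.
In this range $1+|\ln p|+|j|\le C|p|^\zeta X^{2\zeta_1}$, so (\ref{Has}) holds again.

We now integrate (\ref{Has}) in (\ref{Mp}). The ratio $\rho_{r'}/\ell$ lies between $1$ and $X$. For any fixed $\eta>0$ and small enough $\delta$ we thus have $\rho_{r'}^\sigma=\ell^\sigma[1+O(|p|(X^\eta+X^{-\eta}))]$. With $\eta=\xi-\zeta_1$ all errors are integrable against (\ref{measure}).

In the first integral of (\ref{Mp}) we replace $G$ by $(\rho_r\ell)^\sigma/2r_>^2$. By (\ref{Gas}) the relative error is $O\big(|p|^{\zeta_1}(1+y)^{2\zeta_1}(\rho_y\ell)^{-1/2}\big)$. Its integral against $|F_0|y\,dy$ is $O(f_0|p|^{\zeta_1})$, because $\rho_y\ge\min(y,\ell)$.

Altogether, for $|p|\le\delta$ and $|\arg p|\le2\pi/3$,
\begin{equation}
M_p(r)=e^{-\Lambda\sigma}\Big[-\frac{a_\infty I}{4}\ln p+J(r)+O(f_0|p|^\zeta)\Big],\qquad
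\Lambda=1+\ln\frac1{\rho_r\ell},
\label{small}
\end{equation}
where
\begin{equation}
J(r)=\int_0^\infty\frac{F_0(y)\,y^3dy}{2\max(y,r)^2}+\int_0^\infty j(r,r')u_0(r')\frac{r'^3dr'}{a(r')},\qquad |J|\le Cf_0 .
\label{J}
\end{equation}
The term $1$ in $\Lambda$ affects only the remainder. It is added so that $\Lambda\ge1$.

\emph{The region $|p|\ge\delta$.} Multiply (\ref{phi}) by $\bar\varphi$ and integrate:
\begin{equation}
-\frac{\bar\varphi\varphi'}{r}={\cal A}+p{\cal B},\qquad
{\cal A}=\int_r^\infty|\varphi'|^2\frac{ds}{s},\quad {\cal B}=\int_r^\infty|\varphi|^2\frac{ds}{as}.
\label{energy}
\end{equation}
Let $r_p=\epsilon\sqrt{\delta/|p|}\le\epsilon$. For $r\ge r_p$ the length $l=c\sqrt{a(r)/|p|}$ does not exceed $r$ if $c$ is small. On $[r,r+l]$ both $s$ and $a(s)$ then change by bounded factors only.

Integrate (\ref{phi}) against a nonnegative bump function on this interval. The result is that a weighted mean of $\varphi$ is at most $Cl^{1/2}\|\varphi'\|$ in modulus, where the norm is that of $L^2[r,r+l]$. The deviation of $\varphi$ from this mean is at most $l^{1/2}\|\varphi'\|$. Hence
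\[
\max_{[r,r+l]}|\varphi|^2\le Cl\int_r^{r+l}|\varphi'|^2ds .
\]
This gives $|\varphi(r)|^2\le Cr^2{\cal A}$. Summed over consecutive intervals covering $[r,\infty)$, it also gives $|p|{\cal B}\le C{\cal A}$. So there is a constant $0<\theta\le\pi/12$ such that ${\rm Re}({\cal A}+p{\cal B})\ge{\cal A}/2$ for $|\arg p|\le\pi/2+\theta$. By (\ref{energy}), $r^c|\varphi|$ is then nonincreasing on $r\ge r_p$ for some $c>0$.

For $r\le y\le r_p$ the same identity gives $(|\varphi|^2)'(y)\le2\delta\,m\,y\,r_p^{-2}\ln(r_p/y)$, where $m=\max_{[r,r_p]}|\varphi|^2$. Thus $m\le|\varphi(r)|^2+\delta m/2$. Combining the two ranges, we obtain $|\varphi(y)|\le2(b_r/b_y)^c|\varphi(r)|$ for all $r\le y$. We may take $c<\xi/2$.

Equation (\ref{G}) now yields $|G(r,y)|\le Cr_>^{-2}(b_r/b_y)^c$ for either order of the arguments. Consequently
\[
|H|\le C(b_rb_{r'})^c\int_0^\infty\frac{\rho_y^2\,b_y^{-2c}\,y\,dy}{\max(y,r')^2}
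\le C(\rho_r\ell)^c(1+X)^c(1+|\ln X|).
\]
With (\ref{seed}) and (\ref{measure}) this gives
\begin{equation}
|M_p(r)|\le Cf_0e^{-c\Lambda},\qquad |p|\ge\delta,\quad|\arg p|\le\pi/2+\theta .
\label{large}
\end{equation}

\emph{The inverse transform.} By these bounds $M_p$ is analytic in the sector $|\arg p|<\pi/2+\theta$ and bounded there at infinity. The inversion contour can therefore be moved to the sides of the sector. (One inverts $M_p/p^2$, bends the contour and differentiates twice in $t$. The remaining singularity at $p=0$ is integrable.) Let $t\ge1$ and put
\begin{equation}
\tau=t-\Lambda/2,\qquad x=2\tau/\sqrt\Lambda,\qquad T=\sqrt\Lambda+\max(\tau,0).
\end{equation}
For $\tau\ge0$ we integrate along the rays $\arg p=\pm(\pi/2+\theta)$. For $\tau<0$ we use the segment $[-i\delta,i\delta]$ and join it to these rays by arcs $|p|=\delta$. In both cases the part with $|p|\ge\delta$ contributes $O(f_0T^{-2})$, by (\ref{large}).

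On the remaining part
\[
pt-\Lambda\sigma=p\tau+\Lambda p^2/8+O(\Lambda|p|^3),
\]
and the real part of this exponent is at most $-c|p|\max(\tau,0)-c\Lambda|p|^2$. The remainder in (\ref{small}) therefore contributes at most $Cf_0\int_0^\infty s^\zeta e^{-cTs}ds=O(f_0T^{-1-\zeta})$. Dropping the cubic term costs no more, since a factor $\Lambda|p|^2$ is absorbed by the Gaussian and $|p\ln p|\le C|p|^\zeta$. The resulting integral can be extended to infinity with error $O(f_0T^{-2})$ and taken along the imaginary axis.

To evaluate it, substitute $p=2P/\sqrt\Lambda$ and introduce
\begin{equation}
{\cal N}(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}},\qquad \Psi(x)=\int_0^\infty{\cal N}'(x-y)\ln y\,dy .
\end{equation}
Their two-sided Laplace transforms are $e^{P^2/2}$ and $-(\ln P+\gamma)e^{P^2/2}$. We arrive at the main result. \emph{Under the conditions (\ref{dcond}) and (\ref{seed}), for every $\zeta<\xi$, uniformly in $0<\epsilon\le\ell\le1$, $0\le r\le1$ and $t\ge1$,}
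\begin{equation}
a(r)F_L(r,t)=\frac{a_\infty I}{2\sqrt\Lambda}\bigg[\Big(\ln\frac{\sqrt\Lambda}2+\gamma\Big){\cal N}(x)+\Psi(x)\bigg]
+\frac{2J(r)}{\sqrt\Lambda}\,{\cal N}(x)+O\big(f_0T^{-1-\zeta}\big).
\label{main}
\end{equation}
The functions ${\cal N}$ and $\Psi$ are universal. The shapes of the velocity and seed correlators enter the main terms only through the quadratures (\ref{I}) and (\ref{J}).

The transverse component follows from (\ref{FN}), which reads $aF_N=(1-ra'/a)M+rM'+ar^2u$. Apply the bounds on $G$ to $u_p$, taking $r$ as the second argument. The negative powers of $\rho_r$ are compensated by $a\le C\rho_r^2$. So $ar^2u_p$ obeys (\ref{large}), and it obeys (\ref{small}) with no $\ln p$ term and another bounded $J$. Next, by (\ref{system}),
\[
rM'=r^{-2}\int_0^r\Big(\frac{y^2}{a}\,\partial_tM-\frac Va\,ay^2u\Big)y\,dy .
\]
Here $y^2/a$ and $V/a$ are bounded, $\partial_t$ supplies a factor $p$, and $(\rho_y/\rho_r)^\sigma=1+O(|p|\sqrt{r/y})$. Thus the contour integrand for $rM'$ has no $\ln p$ term either. The extra factor $|p|$ in (\ref{large}) is harmless for $t\ge1$. The same inversion gives
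\begin{equation}
aF_N=(1-ra'/a)\,aF_L+O\big(f_0\Lambda^{-1/2}{\cal N}(x)+f_0T^{-1-\zeta}\big).
\label{trans}
\end{equation}

\emph{The maximum.} Put $r=0$, so that $\Lambda=1+\ln(R^2/Lr_d)$. Let $r_d/R\to0$ with $I/f_0$ bounded below. By (\ref{series}) this holds for every fixed seed with $\nabla\cdot{\bm B}_\perp\not\equiv0$. The trace of (\ref{tensor}) gives $dE/dt\le8E$, so times $t\le1$ do not matter.

Up to a factor, the profile in (\ref{main}) is $A{\cal N}+\Psi$ with $A=\frac12\ln\Lambda+O(1)$. The functions $\Psi$ and $\Psi'$ are bounded, and $\Psi(0)=\frac12(\ln2-\gamma){\cal N}(0)$. The maximum of the profile is therefore $A{\cal N}(0)+\Psi(0)+O(1/A)$, and
\begin{equation}
\max_tE=\frac{R^2}{r_d^2}\,\frac{I}{\sqrt{8\pi\Lambda}}
\bigg[\ln\frac\Lambda2+\gamma+\frac{8J(0)}{I}+O\Big(\frac1{\ln\Lambda}\Big)\bigg].
\label{peak}
\end{equation}
It is reached at $\lambda t=\Lambda/2+o(\sqrt\Lambda)$. The same formula holds for $\langle{\bm B}^2\rangle$, since $\langle B_3^2\rangle$ does not grow.

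The coefficients simplify for a seed of fixed shape when $r_d\ll L\ll R$. Dominated convergence, based on (\ref{measure}), gives
\[
I\to\int_0^\infty u_0\,r\,dr=\int\frac{d\mu(k)}{k^2},\qquad
\frac{2J(0)}{I}\to1+\ln2-\gamma-\int_0^\infty d'(y)\ln y\,dy .
\]
The first limit is the mean square of the potential part of ${\bm B}_\perp(0)$. For a seed isotropic in three dimensions this part carries the fraction $k_3^2/2(k^2+k_3^2)$ of the energy of each mode, which is $1/6$ on average. In that case
\begin{equation}
\frac{\max_t\langle{\bm B}^2\rangle}{\langle{\bm B}^2(0)\rangle}
=\frac{R^2}{r_d^2}\,\frac{1+o(1)}{6\sqrt{8\pi\Lambda}}
\bigg[\ln(8\Lambda)+4-3\gamma-4\int_0^\infty d'(y)\ln y\,dy+o(1)\bigg].
\label{iso}
\end{equation}
The factor $1+o(1)$ here is just $6I/\langle{\bm B}^2(0)\rangle$.

\emph{The final stage.} At large $x$ we have $\Psi(x)=1/x+O(x^{-3})$. For $t\ge\Lambda$ we have $x^2\ge2\tau$, so the terms with ${\cal N}(x)$ are exponentially small in $\tau$. Equations (\ref{main}) and (\ref{trans}) then give, for all $r\le1$,
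\begin{equation}
F_{\alpha\beta}=\frac{a_\infty I}{4\tau\,a(r)}\Big[\delta_{\alpha\beta}-\frac{ra'}{a}(\delta_{\alpha\beta}-n_\alpha n_\beta)\Big]
+O\Big(\frac{f_0}{a(r)\,\tau^{1+\zeta}}\Big).
\label{final}
\end{equation}
At $r=0$ this is the second of Eqs.~(\ref{intro}). It does not require $r_d/R$ to be small. For $r,r_d\ll R$ and $\lambda t\gg\Lambda$ it becomes, in dimensional form,
\begin{equation}
F_{\alpha\beta}\simeq\frac{IR^2}{4\lambda t}\,
\frac{(r_d^2-r^2)\delta_{\alpha\beta}+2r_\alpha r_\beta}{(r^2+r_d^2)^2}.
\end{equation}
The limits $r\ll r_d$ and $r\gg r_d$ have the spatial forms found in \cite{K16}, but the amplitude is proportional to $1/t$. Since $I>0$, no seed in the class (\ref{seed}) with $\nabla\cdot{\bm B}_\perp\not\equiv0$ gives a solution of (\ref{tensor}) decaying as $t^{-2}$.

It remains to restore the term $2\kappa\partial_3^2F_{\alpha\beta}$. It commutes with the right-hand side of (\ref{tensor}) and multiplies each vertical harmonic by $\exp(-2\kappa k_3^2t)$. Suppose that (\ref{seed}) holds at every vertical separation. Then (\ref{main}) remains valid, with $I$ and $J$ computed from the seed correlator smoothed by this factor. If the second $r_3$-derivatives obey (\ref{seed}) with $f_0/L^2$ in place of $f_0$, the smoothing changes $I$ and $J$ by $O(f_0\lambda t\,r_d^2/L^2)$. In the full problem, therefore, the maximum is given by (\ref{peak}) when $L\gg\Lambda r_d$, and the $1/t$ law holds for $\Lambda\ll\lambda t\ll(L/r_d)^2$.

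\section{Conclusion.}

The end of the growth, the maximum and the decay of the mean magnetic energy are all described by Eq.~(\ref{main}). Its Gaussian envelope $\Lambda^{-1/2}{\cal N}(x)$ agrees with Eq.~(38) of \cite{K16}, although the factor $\Lambda^{-1/2}$ was not kept in the estimate of the maximum there. The coefficient $\ln\Lambda$ and the slowly decaying part $\Psi$ are new. Both come from the term $\ln p$ in (\ref{small}), which is accumulated at separations $R\ll y\ll R/\sqrt{|p|}$. In \cite{K16} the source integral is cut off at $R$, and only the weaker singularity $p\ln p$ remains. This accounts for the law $t^{-2}$ obtained there.

The full factor $1+R^2/r_d^2$ belongs to the stationary solution $u=0$, $M={\rm const}$ of (\ref{system}), which is Zeldovich's case of a uniform mean field. For a fixed seed with decaying correlations (\ref{seed}) the amplification is asymptotically smaller. The extra factor varies slowly, so the constant terms in (\ref{peak}) are needed at any realistic $R/r_d$. For a strictly two-dimensional seed $I=0$, and both the factor $\ln\Lambda$ and the $1/t$ tail disappear. They are thus signatures of the dependence of $B_3$ on $r_3$.

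Our derivation concerns the pair correlator in an unbounded flow that is white in time. The argument of the Introduction suggests the same laws for a finite correlation time, but we have not proved this. The higher moments near the maximum also remain to be found.

\end{document}
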